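\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GBC}{\operatorname{GBC}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[A short proof of Yamaki's reduction theorem]
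{A short proof of Yamaki's reduction theorem for the geometric
Bogomolov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in every characteristic, of Yamaki's theorem reducing
the geometric Bogomolov conjecture to nowhere degenerate abelian varieties with
trivial trace. To remove the trace, we cut with one constant hyperplane at a
time and use that such abelian varieties have no elliptic factor. To remove the
degenerate part, we apply Abhyankar's inequality at almost every point of a
canonical measure.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the main theorem of Yamaki \cite{Y3}. We also reprove
the part of that theorem which is quoted there from \cite{Y2}.

\subsection{Background}

Ullmo \cite{U} and Zhang \cite{Z} showed that, in an abelian variety over a
number field, only the torsion subvarieties have dense sets of points of
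arbitrarily small canonical height. Over a function field, subvarieties defined
over the constant field give further examples. Gubler \cite{G2} proved the
analogue of the Ullmo--Zhang theorem when the abelian variety is totally
degenerate at some place. Yamaki \cite{Y1} then conjectured that, in general,
torsion subvarieties and constant subvarieties account for all examples.

\subsection{Notation and convention}

We fix an algebraically closed field $k$, a normal projective variety
$\mathfrak{B}$ of positive dimension over $k$, and an ample line bundle
$\mathcal{H}$ on $\mathfrak{B}$. Put $K := k(\mathfrak{B})$. Heights are formed
with the absolute values $\exp(-\deg_{\mathcal{H}}(v)\ord_v(\cdot))$, where $v$
runs through the prime divisors of $\mathfrak{B}$. A \emph{place} of $\Kbar$ is
an extension of one of these absolute values to $\Kbar$.

Subvarieties are closed, irreducible and reduced. Abelian varieties are over
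$\Kbar$ unless we say otherwise. One of the form
$B = \widetilde{B}\otimes_k \Kbar$, with $\widetilde{B}$ an abelian variety
over $k$, is \emph{constant}, and so are its subvarieties of the form
$\widetilde{Y}\otimes_k\Kbar$. The \emph{trace} of $A$ is the universal
homomorphism
\[
\Tr_A : \widetilde{A}^{\Kbar/k}\otimes_k \Kbar \to A
\]
from a constant abelian variety. Its kernel is finite (cf.
\cite[Lemma~1.4]{Y1}), and we write $\mathfrak{t}$ for its image.

An abelian variety is \emph{nowhere degenerate} if it has good reduction at
every place of $\Kbar$. This property passes to products and to images under
homomorphisms (cf. \cite[\S~1]{ST}). Hence $A$ has a nowhere degenerate abelian
subvariety $\mathfrak{m}$ containing all the others, and
$\mathfrak{t}\subset\mathfrak{m}$.

\subsection{Geometric Bogomolov conjecture and known results}

Let $\hh_L$ be the canonical height attached to an even ample line bundle $L$
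on $A$. A subvariety $X \subset A$ \emph{has dense small points} if
$\{x\in X(\Kbar) \mid \hh_L(x)\leq\epsilon\}$ is dense in $X$ for every
$\epsilon>0$; the choice of $L$ is irrelevant. A \emph{torsion subvariety} is an
abelian subvariety translated by a torsion point. We call $X$ \emph{special} if
\[
X = T+\Tr_A\bigl(\widetilde{Y}\otimes_k\Kbar\bigr)
\]
for a torsion subvariety $T \subset A$ and a subvariety
$\widetilde{Y}\subset\widetilde{A}^{\Kbar/k}$.

\begin{Conjecture}[Geometric Bogomolov conjecture for $A$]
Every subvariety of $A$ having dense small points is special.
\end{Conjecture}

We abbreviate this statement to $\GBC(A)$. Yamaki reduced $\GBC(A)$ to
$\GBC(\mathfrak{m})$ in \cite{Y2}, and then to
$\GBC(\mathfrak{m}/\mathfrak{t})$ in \cite{Y3}. The conjecture has since been
proved, by Gao--Habegger \cite{GaH} and Cantat--Gao--Habegger--Xie \cite{CGHX}
in characteristic $0$, and by Xie--Yuan \cite{XY} in general. The proof in
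\cite{XY} depends on Yamaki's reduction. Recently, Lin--Lu--Yap \cite{LLY} gave
another proof of the conjecture. It adapts the arguments of Gubler and Yamaki at
the places of bad reduction, and it also uses Arakelov theory over globally
valued fields and a generalization of Moret-Bailly's key formula. We use none of
the results mentioned in this paragraph.

\subsection{Results and ideas}

Our aim is a short proof of the following result, which is
\cite[Theorem~1.5]{Y3}.

\begin{Theorem}[Theorem~\ref{thm:main}] \label{thm:intro}
For every abelian variety $A$ over $\Kbar$, the statements $\GBC(A)$,
$\GBC(\mathfrak{m})$ and $\GBC(\mathfrak{m}/\mathfrak{t})$ are equivalent.
\end{Theorem}

The other main result of \cite{Y3} is a special case
(cf. Corollary~\ref{cor:main}). Two of the implications in the theorem are not
formal, and we describe their proofs.

The implication
$\GBC(\mathfrak{m}/\mathfrak{t})\Rightarrow\GBC(\mathfrak{m})$ is the subject
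of \cite{Y3}. One has to show that a subvariety
$X\subset B\times(\mathfrak{m}/\mathfrak{t})$ with dense small points, where $B$
is constant, is a product. Yamaki cuts $X$ by constant hyperplanes down to its
fibers over $k$-points of $B$. He then passes to the generic fiber by means of
models, a relative height function, the rigidity of abelian subschemes, and base
change for the trace. We borrow his idea of cutting, but we cut only once and
look at the other projection. The image of $X$ in $\mathfrak{m}/\mathfrak{t}$ is
a torsion subvariety both before and after the cut, and its dimension drops by
at most one. A drop by one would produce an elliptic factor of
$\mathfrak{m}/\mathfrak{t}$, which the $j$-invariant rules out (this last
observation occurs, for another purpose, in \cite[Remarks~3.6 and 5.6]{Y3}). So
the image does not change, and induction on $\dim X$ finishes the proof. Only
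basic properties of heights are needed.

The implication $\GBC(\mathfrak{m})\Rightarrow\GBC(A)$ is the main theorem of
\cite{Y2}. We keep the strategy used there, which comes from \cite{U,Z,G2}: one
compares canonical measures along the difference map $X^N\to A^{N-1}$. We also
start from the same two general theorems of Gubler, namely equidistribution
\cite{G3} and the local description of canonical measures \cite{G4}. To get from
these to a contradiction, \cite{Y2} studies torus actions on formal fibers,
strata of Mumford models, and strict supports. We replace that study by one
number attached to a point: the dimension of the $\QQ$-span of its tropical
coordinates in $\RR/\QQ$. By Abhyankar's inequality the difference map almost
never lowers this number, whereas by Fubini's theorem it almost always does on a
power of a simplex of positive dimension. That canonical measures are supported
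on Abhyankar points is well known; see \cite[\S~7]{GS}.

\subsection{Organization}

In \S~\ref{sect:heights}, we collect standard facts on heights and
homomorphisms. The two arguments just described occupy \S~\ref{sect:constant}
and \S~\ref{sect:degeneration}, which are independent of each other. In
\S~\ref{sect:application}, we deduce Theorem~\ref{thm:intro}.

\section{Canonical heights and factors of abelian varieties}
\label{sect:heights}

This section contains the preliminaries common to both arguments.

\subsection{Canonical heights}

Even line bundles $L_0,\ldots,L_d$ on $A$, with their canonical metrics, assign
a height $\hh_{L_0,\ldots,L_d}(Z)$ to each $d$-dimensional cycle $Z$. We write
$\hh_L(Z)$ when all $L_i$ equal $L$. We use the following facts.

\begin{itemize}
\item[(H1)]
The height is multilinear in the $L_i$ and linear in $Z$. It is non-negative if
the $L_i$ are ample and $Z$ is effective \cite[Theorem~11.18]{G1}.
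\item[(H2)]
Let $X$ be a subvariety of dimension $d \geq 1$, and let $L_1,\ldots,L_d$ be
ample. Let $s$ be a global section of $L_0$ with $s|_X\neq0$ such that, for some
canonical metric, $\|s\|_v\leq1$ everywhere at every place $v$. Then
\[
\hh_{L_1,\ldots,L_d}(\dv(s|_X))\leq\hh_{L_0,\ldots,L_d}(X).
\]
Indeed, by the induction formula (\cite[Th\'eor\`eme~4.1]{CLT},
\cite[Theorem~I]{GuH}), the right side minus the left side is a sum over the
places of integrals of $-\log\|s\|_v$ against positive measures.
\item[(H3)]
For $L$ ample, a subvariety $X$ has dense small points if and only if
$\hh_L(X)=0$ \cite[Corollary~4.4]{G2}.
\item[(H4)]
For $L$ ample, the points of height $0$ are the sums of a torsion point and a
point of $\Tr_A\bigl(\widetilde{A}^{\Kbar/k}(k)\bigr)$
\cite[Chapter~6, Theorem~5.4]{L}. For $A=\widetilde{B}\otimes_k\Kbar$, they are
therefore the points of $\widetilde{B}(k)$.
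\end{itemize}

\subsection{Factors}

We call $A'$ a \emph{factor} of $A$ if there is a surjective homomorphism
$\pi:A\to A'$. By Poincar\'e's reducibility theorem, $\pi$ has a
\emph{quasi-section}, that is, a homomorphism $\psi:A'\to A$ with
$\pi\psi=[\ell]$ for some $\ell\geq1$. By the same theorem, an abelian variety
with a homomorphism to $A$ of finite kernel is a factor of $A$.

The next lemma is formal and known (cf. \cite[\S~2]{Y1}, \cite[\S~7]{Y2}). We
include its proof for completeness.

\begin{Lemma} \label{lem:formal}
\begin{enumerate}
\item
Having dense small points and being special are each preserved by images under
homomorphisms and by translation by points of height $0$. The former is also
preserved by products.
\item
Let $G\subset A$ be an abelian subvariety and let $X \subset A$ be a subvariety
with $X+G=X$. If the image of $X$ in $A/G$ is special, then so is $X$.
\item
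If $A'$ is a factor of $A$, then $\GBC(A)$ implies $\GBC(A')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\phi:A\to A'$ be a homomorphism, and let $L$ and $L'$ be even and ample
on $A$ and $A'$. For large $c$, the bundle
$L^{\otimes c}\otimes\phi^*(L')^{-1}$ is ample, so
$\hh_{L'}\circ\phi\leq c\,\hh_L$. Moreover, $\hh_L^{1/2}$ satisfies the triangle
inequality, and $\hh_{L\boxtimes L'}(x,x')=\hh_L(x)+\hh_{L'}(x')$. This gives
the assertions on small points. Those on special subvarieties follow from the
universal property of the trace and from (H4).

(b) Let $\psi$ be a quasi-section of $\pi:A\to A/G$, with $\pi\psi=[\ell]$. The
image of $\psi\pi-[\ell]$ lies in $G$. Hence
$[\ell]X=[\ell]X+G=\psi(\pi(X))+G$, which is special by (a). Dividing by $\ell$
the torsion subvariety and the constant subvariety that express $[\ell]X$, we
get a special subvariety $X'$ with $[\ell]X'=[\ell]X$. Then $X$ lies in the
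union of the translates of $X'$ by the $\ell$-torsion points. As $X$ is
irreducible and $\dim X=\dim X'$, it is one of them.

(c) Take $\pi$, $\psi$ and $\ell$ as in the definition of a factor, and let
$X'\subset A'$ have dense small points. Choose a subvariety $X''\subset A'$ with
$[\ell]X''=X'$. It has dense small points, because the height is quadratic. So
$\psi(X'')$ is special by (a) and $\GBC(A)$, and hence so is
$X'=\pi(\psi(X''))$.
\end{proof}

\section{Products with a constant abelian variety} \label{sect:constant}

The goal of this section is Proposition~\ref{prop:product}, which removes the
trace. Let $B=\widetilde{B}\otimes_k\Kbar$ be a constant abelian variety, and
fix an even very ample line bundle $\widetilde{M}$ on $\widetilde{B}$. By a
\emph{constant hyperplane} of $B\times A$ we mean the zero locus of the
pull-back of a non-zero section $s\in H^0(\widetilde{B},\widetilde{M})$.

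\begin{Lemma} \label{lem:cut}
Let $X\subset B\times A$ have dense small points, and let $H$ be a constant
hyperplane not containing $X$. Then every irreducible component of $X\cap H$ has
dense small points.
\end{Lemma}

\begin{proof}
We may assume $\dim X \geq 1$. Put $M:=\widetilde{M}\otimes_k\Kbar$. An
isomorphism $[2]^*\widetilde{M}\cong\widetilde{M}^{\otimes4}$ exists over $k$,
so the metric on $M$ given by the model $\widetilde{B}\times\mathfrak{B}$ and
the pull-back of $\widetilde{M}$ is canonical. The section $s$ defining $H$ is
regular on this model, so $\|s\|_v\leq1$ for all $v$.

Let $L$ be even and ample on $A$. The bundles $P:=M\boxtimes L$ and
$Q:=M\boxtimes L^{\otimes2}$ are even and ample, and
$\pr_B^*M=P^{\otimes2}\otimes Q^{-1}$. By (H3), $\hh_P(X)=0$. Thus (H2) and (H1)
give
\[
\hh_P(\dv(s|_X))\leq\hh_{\pr_B^*M,P,\ldots,P}(X)
=2\,\hh_P(X)-\hh_{Q,P,\ldots,P}(X)\leq0 .
\]
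Each component of the effective cycle $\dv(s|_X)$ has non-negative height, hence
height $0$. We conclude by (H3).
\end{proof}

\begin{Proposition} \label{prop:product}
Suppose that $A$ has trivial trace, that $A$ has no factor of dimension $1$, and
that $\GBC(A)$ holds. Let $X\subset B\times A$ have dense small points, and put
$Y:=\pr_B(X)$ and $T:=\pr_A(X)$. Then $Y$ is constant, $T$ is a torsion
subvariety, and $X=Y\times T$. In particular, $\GBC(B\times A)$ holds.
\end{Proposition}

\begin{proof}
Both $Y$ and $T$ have dense small points. Since $\GBC(A)$ holds and the trace is
trivial, $T$ is a torsion subvariety. We prove the rest by induction on
$\dim X$. If $Y$ is a point, then it is constant by (H4), and $X=Y\times T$.
Assume therefore that $\dim Y\geq1$.

Let $Y_0\subsetneq Y$ be any closed subset. Let $W \subset X$ be the set of
points $x$ for which at least one of the following holds:
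\begin{itemize}
\item $\pr_B(x)\in Y_0$;
\item the fiber of $X\to Y$ has dimension greater than $\dim X-\dim Y$ at $x$;
\item the fiber of $X\to T$ has dimension greater than $\dim X-\dim T$ at $x$.
\end{itemize}
By the semicontinuity of fiber dimension, $W$ is a proper closed subset of $X$.

The sections vanishing at a given $\Kbar$-point form a proper $k$-subspace of
$H^0(\widetilde{B},\widetilde{M})$, and $k$ is infinite. Hence some constant
hyperplane $H$ contains neither $X$ nor any irreducible component of $W$. Since
$\widetilde{M}$ is ample and $\dim Y\geq1$, the set $X\cap H$ is non-empty. Let
$X'$ be one of its irreducible components, so that $\dim X'=\dim X-1$. By
Lemma~\ref{lem:cut} and the induction hypothesis,
\[
X'=Y'\times T',
\]
where $Y'\subset Y$ is constant and $T'\subset T$ is a torsion subvariety.

We have $X'\not\subset W$, for otherwise $X'$ would be a component of $W$
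contained in $H$. In particular, $Y'\not\subset Y_0$. At a point of
$X'\setminus W$, the fiber of $X'\to Y'$ has dimension at least
$\dim X'-\dim Y'$ and at most $\dim X-\dim Y$. The same applies to $X' \to T'$.
Therefore
\[
\dim Y'\geq\dim Y-1 \quad\text{and}\quad \dim T'\geq\dim T-1 .
\]
Now $T'$ and $T$ are translates of abelian subvarieties $G'\subset G$ of $A$.
The factor $G/G'$ of $A$ cannot have dimension $1$, so $T'=T$. It follows that
\[
\dim X=\dim Y'+\dim T+1\geq\dim Y+\dim T,
\]
and the inclusion $X\subset Y\times T$ is an equality.

Finally, $Y'$ is constant and is not contained in $Y_0$, so $Y \setminus Y_0$
contains a point of $\widetilde{B}(k)$. As $Y_0$ was arbitrary,
$Y(\Kbar)\cap\widetilde{B}(k)$ is dense in $Y$. Hence $Y$ is the base change of
the closure of this set in $\widetilde{B}$.
\end{proof}

\section{Canonical measures and degeneration} \label{sect:degeneration}

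The goal of this section is Proposition~\ref{prop:degenerate}, which removes the
degenerate part. We fix a place $v$ of $\Kbar$ and let $\KK$ be the completion
of $\Kbar$ at $v$. Note that $\log|\KK^\times|=\QQ$. We write $X^{\an}$ for the
Berkovich space of $X$ over $\KK$, and $\mathscr{H}(\xi)$ for the completed
residue field at a point $\xi$.

\subsection{Canonical measures}

The Raynaud uniformization of $A$ gives a continuous surjection
\[
\val:A^{\an}\to\RR^n/\Lambda,
\]
where $\Lambda\subset\QQ^n$ is a lattice of rank $n$, and $n=0$ exactly when $A$
has good reduction at $v$ (cf. \cite[\S~4]{G4}). This map is compatible with
products and with the group law. Locally it has the form
$(-\log|t_1|,\ldots,-\log|t_n|)$ with invertible analytic functions $t_i$.

For a subvariety $X\subset A$ of dimension $d$ and a canonically metrized even
ample line bundle $\overline{L}$, the \emph{canonical measure} is the
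probability measure
\[
\mu_X:=c_1(\overline{L}|_X)^{\wedge d}/\deg_L(X)
\]
on $X^{\an}$. On $A^N$ we use the bundle $L\boxtimes\cdots\boxtimes L$. Then, by
\cite[\S~2.8]{CL},
\begin{equation} \label{eq:product}
\val_*\mu_{X^N}=(\val_*\mu_X)^{\otimes N}.
\end{equation}

We quote two theorems of Gubler. The first is a form of equidistribution.

\begin{Theorem}[cf. Theorem~1.1 in \cite{G3}] \label{thm:equi}
If $X\subset A$ has dense small points and $\phi:A\to A'$ is a homomorphism,
then $\phi_*\mu_X=\mu_{\phi(X)}$.
\end{Theorem}

To obtain this form, take a finite extension of $K$ over which everything is
defined. By (H3) and the cited theorem, the uniform measures on the Galois
orbits of a generic net in $X(\Kbar)$ with heights tending to $0$ converge
weakly to $\mu_X$. The image of such a net is a net of the same kind in
$\phi(X)$, and the equality follows.

The second theorem is local and holds for every subvariety. Recall that the
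skeleton of a strictly semistable formal model of a $d$-dimensional variety is a
union of \emph{canonical simplices} $\Delta_S$, one for each stratum $S$ of the
special fiber. We have $\dim\Delta_S+\dim S=d$, and the points of the relative
interior of $\Delta_S$ reduce to the generic point of $S$ (cf. \cite[\S~5]{B},
\cite[\S~5]{G4}).

\begin{Theorem}[Theorems~1.1 and 6.7 in \cite{G4}] \label{thm:measure}
Let $X\subset A$ be a subvariety of dimension $d$.
\begin{enumerate}
\item
The set $\val(X^{\an})$ is the union of the images of finitely many simplices of
$\RR^n$, and $\val_*\mu_X$ is the push-forward of a linear combination of their
Lebesgue measures with all coefficients positive.
\item
There are a $d$-dimensional projective variety $X'$ over $\KK$ with a strictly
semistable formal model, and a surjective morphism
$f:X'\to X\otimes_{\Kbar}\KK$, with the following property. The measure $\mu_X$
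is the push-forward by $f$ of a positive linear combination of the Lebesgue
measures on some canonical simplices $\Delta_S$, and on each of these simplices
$\val\circ f$ lifts to an injective affine map $\Delta_S\to\RR^n$.
\end{enumerate}
\end{Theorem}

In (b), $f$ is a semistable alteration as in \cite[\S~6]{G4}, and the simplices
which occur are those called non-degenerate there.

\subsection{Abhyankar's inequality}

Let $\xi$ be a point of the Berkovich space of a $d$-dimensional variety. Let
$\td(\xi)$ be the transcendence degree of the residue field of the valued field
$\mathscr{H}(\xi)$ over that of $\KK$. Let $\rk(\xi)$ be the dimension of the
$\QQ$-span of $\log|\mathscr{H}(\xi)^\times|$ in $\RR/\QQ$. Abhyankar's
inequality \cite[Chapter~VI, \S~10.3]{Bo} gives
\begin{equation} \label{eq:abhyankar}
\td(\xi)+\rk(\xi)\leq d,
\end{equation}
and equality is possible only if $\xi$ lies over the generic point of the
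variety.

For $u\in\RR^n/\Lambda$, let $V(u)\subset\RR/\QQ$ be the $\QQ$-span of the
coordinates of $u$. This is well defined because $\Lambda\subset\QQ^n$. For
$\xi\in A^{\an}$, put
\[
\rho(\xi):=\dim_{\QQ}V(\val(\xi)).
\]
The local form of $\val$ shows that $\rho(\xi)\leq\rk(\xi)$.

\begin{Lemma} \label{lem:abhyankar}
Let $X\subset A$ be a subvariety of dimension $d$. Then
$\td(\xi)+\rho(\xi)\leq d$ for every $\xi\in X^{\an}$, and equality holds on a
Borel set of full $\mu_X$-measure.
\end{Lemma}

\begin{proof}
The inequality follows from (\ref{eq:abhyankar}). Let $\Delta_S$ be one of the
simplices in Theorem~\ref{thm:measure}~(b), and put $r:=\dim\Delta_S$. Some $r$
coordinates of the lift of $\val\circ f$ form an affine coordinate system on
$\Delta_S$. Outside countably many hyperplanes, their values are linearly
independent in $\RR/\QQ$.

Let $\xi'$ be a point of the relative interior of $\Delta_S$ outside these
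hyperplanes, and put $\xi:=f(\xi')$. Then $\rk(\xi')\geq\rho(\xi)\geq r$. Also
$\td(\xi')\geq d-r$, because $\xi'$ reduces to the generic point of $S$. By
(\ref{eq:abhyankar}), $\xi'$ lies over the generic point of $X'$. Since $f$ is
generically finite, we get $\td(\xi)=\td(\xi')$, and so
$\td(\xi)+\rho(\xi)\geq d$.

The points $\xi'$ considered have full measure in $\Delta_S$, so they contain a
$\sigma$-compact set of full measure. The union of the images of these sets
under $f$ is the required Borel set.
\end{proof}

\begin{Proposition} \label{prop:degenerate}
Let $X\subset A$ have dense small points. Suppose that the stabilizer
$\{a\in A(\Kbar) \mid X+a=X\}$ is finite and that $X-X$ generates $A$. Then $A$
is nowhere degenerate.
\end{Proposition}

\begin{proof}
We show that $n=0$ at the arbitrary place $v$. Following Zhang \cite{Z},
consider
\[
\alpha:A^N\to A^{N-1},\qquad
(x_1,\ldots,x_N)\mapsto(x_2-x_1,\ldots,x_N-x_1).
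\]
The fiber of $\alpha|_{X^N}$ through $(x_1,\ldots,x_N)$ is in bijection with
$\bigcap_i(X-x_i)$. By noetherianity, this set is the stabilizer for suitable
$N\geq2$ and $x_1,\ldots,x_N$. For this $N$, the subvarieties $Z:=X^N$ and
$Y:=\alpha(Z)$ therefore have the same dimension.

As $Z$ has dense small points, Theorem~\ref{thm:equi} gives
$\alpha_*\mu_Z=\mu_Y$. Applying Lemma~\ref{lem:abhyankar} to $Z$ and to $Y$, we
find that
\[
\td(\xi)+\rho(\xi)\leq\dim Z=\dim Y=\td(\alpha(\xi))+\rho(\alpha(\xi))
\]
for $\mu_Z$-almost every $\xi$. Since
$\mathscr{H}(\alpha(\xi))\subset\mathscr{H}(\xi)$, we have
$\td(\alpha(\xi))\leq\td(\xi)$, and hence $\rho(\xi)\leq\rho(\alpha(\xi))$.
Write $\val(\xi)=(u_1,\ldots,u_N)$. The last inequality says that the subspace
$V(u_2-u_1,\ldots,u_N-u_1)$ of $V(u_1,\ldots,u_N)$ is the whole space. In view
of (\ref{eq:product}), the Borel condition
\begin{equation} \label{eq:span}
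V(u_1)\subset V(u_2-u_1,\ldots,u_N-u_1)
\end{equation}
thus holds for $(\val_*\mu_X)^{\otimes N}$-almost every $(u_1,\ldots,u_N)$.

Let $\sigma$ be one of the simplices in Theorem~\ref{thm:measure}~(a). Then
(\ref{eq:span}) holds Lebesgue-almost everywhere on $\sigma^N$. On the other
hand, once the differences $u_i-u_1$ are fixed, only countably many $u_1$
satisfy (\ref{eq:span}), because the right side is a countable set. If
$\dim\sigma>0$, Fubini's theorem in the variables
$u_1,u_2-u_1,\ldots,u_N-u_1$ would show that (\ref{eq:span}) holds only on a
null subset of $\sigma^N$. So every $\sigma$ is a point, and $\val(X^{\an})$ is
finite.

Since $A$ is a sum of finitely many copies of $X-X$, the set
$\val(A^{\an})=\RR^n/\Lambda$ is finite as well. Hence $n=0$.
\end{proof}

\section{Application to the geometric Bogomolov conjecture}
\label{sect:application}

We now assemble the proof of Theorem~\ref{thm:intro}. We first check that
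Proposition~\ref{prop:product} applies to $\mathfrak{m}/\mathfrak{t}$.

\begin{Lemma} \label{lem:elliptic}
The abelian variety $\mathfrak{m}/\mathfrak{t}$ has trivial trace and no factor
of dimension $1$.
\end{Lemma}

\begin{proof}
Let $\psi$ be a quasi-section of $\pi:\mathfrak{m}\to\mathfrak{m}/\mathfrak{t}$,
with $\pi\psi=[\ell]$. If $\phi$ is a homomorphism from a constant abelian
variety to $\mathfrak{m}/\mathfrak{t}$, then the image of $\psi\phi$ lies in
$\mathfrak{t}$. So $\ell\phi=\pi\psi\phi=0$, whence $\phi=0$. Thus the trace is
trivial.

Suppose that an elliptic curve $E$ is a factor of $\mathfrak{m}/\mathfrak{t}$.
It is nowhere degenerate, being a factor of $\mathfrak{m}$. Hence $j(E)$ has no
pole on the normalization of $\mathfrak{B}$ in $K(j(E))$, and so $j(E)\in k$.
Then $E$ is constant, and a quasi-section $E\to\mathfrak{m}/\mathfrak{t}$
contradicts the triviality of the trace.
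\end{proof}

\begin{Theorem}[Theorem~\ref{thm:intro}] \label{thm:main}
For every abelian variety $A$ over $\Kbar$, the statements $\GBC(A)$,
$\GBC(\mathfrak{m})$ and $\GBC(\mathfrak{m}/\mathfrak{t})$ are equivalent.
\end{Theorem}

\begin{proof}
Each statement implies the next by Lemma~\ref{lem:formal}~(c).

Assume $\GBC(\mathfrak{m}/\mathfrak{t})$, and put
$B:=\widetilde{A}^{\Kbar/k}\otimes_k\Kbar$. Lemma~\ref{lem:elliptic} and
Proposition~\ref{prop:product} give $\GBC(B\times(\mathfrak{m}/\mathfrak{t}))$.
If $\psi$ is a quasi-section of $\mathfrak{m}\to\mathfrak{m}/\mathfrak{t}$, then
$(b,x)\mapsto\Tr_A(b)+\psi(x)$ maps $B\times(\mathfrak{m}/\mathfrak{t})$ onto
$\mathfrak{m}$. So $\GBC(\mathfrak{m})$ holds by Lemma~\ref{lem:formal}~(c).

Next, assume $\GBC(\mathfrak{m})$, and let $X\subset A$ have dense small points.
Let $G$ be the largest abelian subvariety with $X+G=X$. The image $X_1$ of $X$
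in $A/G$ has dense small points and finite stabilizer. Let $A_1\subset A/G$ be
the abelian subvariety generated by $X_1-X_1$. The image of $X_1$ in $(A/G)/A_1$
is a single point $c$, which has height $0$. It lifts to a point $a \in A/G$ of
height $0$: take a quasi-section of $A/G \to (A/G)/A_1$, with its integer
$\ell$, and apply it to a point $c'$ with $\ell c'=c$.

The subvariety $X_1-a$ of $A_1$ satisfies the hypotheses of
Proposition~\ref{prop:degenerate}, so $A_1$ is nowhere degenerate. A
quasi-section of $A\to A/G$ therefore maps $A_1$ into $\mathfrak{m}$, with
finite kernel. Thus $A_1$ is a factor of $\mathfrak{m}$, and $X_1-a$ is special
by Lemma~\ref{lem:formal}~(c). By parts (a) and (b) of that lemma, $X_1$ and
then $X$ are special. This proves $\GBC(A)$.
\end{proof}

\begin{Corollary}[Theorem~1.4 in \cite{Y3}] \label{cor:main}
If $\dim\widetilde{A}^{\Kbar/k}=\dim\mathfrak{m}$, then $\GBC(A)$ holds.
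\end{Corollary}

\begin{proof}
Since $\Tr_A$ has finite kernel, we have $\mathfrak{m}/\mathfrak{t}=0$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
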